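\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\LG{\mathrm{LG}}
\def\genus{\mathrm{genus}}
\def\maxdeg{\operatorname{maxdeg}}
\def\tr{\operatorname{tr}}
\def\knot{\mathcal K}
\def\RT{\mathcal F}
\def\calH{\mathcal H}
\def\bE{\mathbf E}
\def\bF{\mathbf F}
\def\md{\mathsf d}
\def\mt{\mathsf{tr}}
\def\br#1{\{#1\}}
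\def\qb#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\Usl{\mathrm U_q\mathfrak{sl}_2}
\def\UH{\mathrm U^H_q\mathfrak{sl}(2|1)}

\begin{document}

\title[The $V_2$-polynomial does not detect the genus]{The colored Links--Gould
polynomial $V_2$ does not detect the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $t$-degree of every colored Links--Gould polynomial $\LG^{(n)}$ of a knot is at
most four times its genus. For $\LG^{(2)}=V_2$ this bound is known to be an equality
for all $352$ million prime knots with up to $19$ crossings, and Garoufalidis and Li
asked whether it always is. We give an explicit infinite family of knots for which it
is strict, and for which $\LG^{(3)}$ gives a better bound than $\LG^{(2)}$. The proof
expresses an extreme coefficient of $\LG^{(n)}$ through traces of an $\mathfrak{sl}_2$
tangle operator, which is nilpotent exactly when $n\le 2$.
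\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

This paper is about the sharpness of the genus bound for the colored Links--Gould
polynomials. For $n\ge1$, the polynomial $\LG^{(n)}_\knot$ is the Reshetikhin--Turaev
invariant of a $0$-framed knot $\knot$ colored by the $4n$-dimensional typical module
$V(n-1,\a)$ of $\UH$, normalized to be $1$ on the unknot. The case $n=1$ is the
invariant of Links and Gould~\cite{LG}. We use the variables $q$ and $t=q^{2\a+n}$, and
write $\deg_t$ for the highest exponent of $t$ minus the lowest one.

Garoufalidis, Harper, Kashaev, Kohli and Wagner proved in~\cite[Thm.1.3]{GHKKW} that
\be
\label{known}
\LG^{(n)}_\knot(t,q)=\LG^{(n)}_\knot(t^{-1},q),\qquad
\deg_t\LG^{(n)}_\knot\le 4\,\genus(\knot)
\ee
for all $n\ge1$ and all knots. The bound for $n=1$ is due to Kohli and Tahar~\cite{KT}.
Garoufalidis and L\'opez Neumann later gave an independent proof for all $n$, which
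extends to Lie superalgebras of type I~\cite[Thm.1.1]{GLN}. It is also shown
in~\cite[Thm.1.5]{GHKKW} that $\LG^{(2)}$ is the polynomial $V_2$ of Garoufalidis and
Kashaev~\cite{GK}. Liu~\cite{Liu} has since identified $\LG^{(n)}$ with $V_n$ for all
$n$, up to mirror image.

For $n=1$ the inequality in~\eqref{known} can be strict, because $\LG^{(1)}$ is
invariant under Conway mutation and the genus is not. For $n=2$ no such example was
known. Garoufalidis and Li found that equality holds for all $352152252$ prime knots
with at most $19$ crossings and for infinitely many Kinoshita--Terasaka and Conway
knots, and they asked whether $V_2$ detects the genus of every
knot~\cite[Sec.1.2, Sec.1.3]{GL}. We show that it does not.

To describe the examples, we read words from left to right and tangles from bottom to
top. Let $\s_i$ be the crossing of the strands in positions $i,i+1$ in which the strand
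coming from the lower left passes over. Let $\cup_i$ insert a cup with legs in
positions $i,i+1$, and let $\cap_i$ cap off these positions. Define a tangle with seven
endpoints at the bottom and seven at the top by
\be
\label{Tdef}
\begin{aligned}
T={}&\big(\cup_5\;\s_4^{-1}\s_3^{3}\s_4^{-1}\;\s_6\s_7^{-3}\s_6\;\cap_5\big)\\
&\cdot\big(\cup_5\;\s_4^{-1}\s_3^{-1}\s_2\s_3^{-1}\s_4^{-1}\;
\s_6\s_7\s_8^{-1}\s_7\s_6\;\cap_5\big)\cdot B,
\qquad B=\s_2\s_3\s_6^{-1}\s_5^{-1}\s_1\s_2\,.
\end{aligned}
\ee
Let $\Omega=(\s_1\cdots\s_6)^7$ be the full twist, and let $\knot_p$ be the closure of
$T\,\Omega^p$, formed as for a braid. It is a knot; see Section~\ref{sub.ring}.

\begin{theorem}
\label{thm.main}
For all $p\ge15$ and $n\in\{1,2\}$, we have
\be
\label{main}
\deg_t\LG^{(n)}_{\knot_p}\;<\;12p+20\;=\;\deg_t\LG^{(3)}_{\knot_p}\;\le\;
4\,\genus(\knot_p)\,.
\ee
Moreover, for each $n\ge4$ we have $\deg_t\LG^{(n)}_{\knot_p}=12p+20$ for all
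sufficiently large $p$.
\end{theorem}

\begin{corollary}
\label{cor.V2}
There are infinitely many knots whose genus is not detected by $V_2$. The differences
$4\,\genus(\knot)-\deg_tV_{2,\knot}$ and $\deg_t\LG^{(3)}_\knot-\deg_t\LG^{(2)}_\knot$
take arbitrarily large values.
\end{corollary}

Theorem~\ref{thm.main} follows from a formula for an extreme coefficient that holds in
every color. Let $\widehat T$ be the $\Usl$ invariant of $T$, colored by the
$n$-dimensional simple module, with a shifted Casimir operator inserted in two places.
The precise definition is in Section~\ref{sub.That}. It acts on the $7$-th tensor power
of that module, and preserves the space $\calH_k$ of highest weight vectors of weight
$k$.

\begin{theorem}
\label{thm.top}
For all $n\ge1$ and $p\ge15$, there is a nonzero $u\in\BQ(q^{1/2})$ such that
\be
\label{top}
\LG^{(n)}_{\knot_p}=u\,Q_p\,t^{6p+10}+(\text{lower powers of }t),\qquad
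Q_p=\sum_k[k+1]\,q^{p(k+1)^2/2}\,\tr\big(\widehat T\,|\,\calH_k\big)\,.
\ee
\end{theorem}

When $n=2$, four of the strands of $T$ together carry one of the highest weights $4$,
$2$ or $0$, and each is removed for a different reason. The weight $4$ is removed by a
cancellation in the Burau representation. The weight $2$ is removed because it belongs
to an atypical module of $\UH$. The weight $0$ forces two other strands into the trivial
representation, which is again atypical. This gives $\widehat T^2=0$. When $n\ge3$ the
first cancellation fails, and $\widehat T$ has a nonzero eigenvalue.

The Burau cancellation is not new. The first bracket in~\eqref{Tdef} comes from the two
braids that Bigelow used to construct an element of the kernel of the $6$-strand Burau
representation~\cite{Big}. Ren~\cite{Ren} used the same element in his counterexample
to the wrapping number conjecture for the Kauffman bracket, and the case $N=1$ of
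Lemma~\ref{lem.top} below is a form of that phenomenon. The product of all odd root
vectors, which controls our leading terms, also controls the top coefficient of
$\LG^{(1)}$ in the work of Anghel, L\'opez Neumann and van der Veen~\cite{ALV}. The
growth of the genus under repeated full twists was studied by Baker and
Motegi~\cite{BM}, although we do not need their results.

\begin{remark}
\label{rem.open}
We do not decide whether $\LG^{(n)}$ detects the genus for a fixed $n\ge3$, nor whether
$\max_n\deg_t\LG^{(n)}_\knot=4\,\genus(\knot)$ for all knots, as asked
in~\cite[Question 1.4]{GLN}. Theorem~\ref{thm.main} shows that this maximum need not be
attained for $n\le2$. We also do not compute the genus of $\knot_p$; the argument only
uses $\genus(\knot_p)\ge3p+5$.
\end{remark}

\section{Basics on \texorpdfstring{$\mathfrak{sl}_2$}{sl2} invariants of tangles}
\label{sec.sl2}

\subsection{Preliminaries}
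\label{sub.prelim}

We put $N=n-1$ and $\BK=\BQ(q^{1/2})$, and use the notation
\[
\br x=q^x-q^{-x},\qquad [x]=\frac{\br x}{\br1},\qquad \br m!=\br1\br2\cdots\br m,\qquad
\qb mk=\frac{\br m!}{\br k!\,\br{m-k}!}\,.
\]
For a rational function of a variable $z$, let $\maxdeg_z$ be the degree of the
numerator minus that of the denominator. For a matrix we take the maximum over the
entries, so that $\maxdeg_z$ is subadditive under products. We apply this with $z=t$
and $z=q$, allowing half-integer exponents.

\begin{lemma}
\label{lem.trace}
Let $A$ be a square matrix over a field $\mathsf k(z)$ of rational functions, and let
$\calH$ be an $A$-invariant subspace. Then $\maxdeg_z\tr(A\,|\,\calH)\le\maxdeg_zA$.
\end{lemma}

\begin{proof}
After rescaling, $A$ has entries in the valuation ring $\mathcal O$ of functions with
$\maxdeg_z\le0$. Its eigenvalues are then integral over $\mathcal O$, and so is
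$\tr(A\,|\,\calH)$. Since $\mathcal O$ is integrally closed, this trace lies in
$\mathcal O$.
\end{proof}

\subsection{Ring tangles}
\label{sub.ring}

For $r\ge1$ and $a\ge0$, define the \emph{ring tangle}
\be
\label{Gdef}
G_{r,a}=\cup_2\;(\s_3\s_4\cdots\s_{2r+2})\;\s_1^{a}\,\s_{2r+3}^{-a}\;
(\s_{2r+2}\cdots\s_4\s_3)\;\cap_2\,.
\ee
It has $2r+2$ endpoints at each end. The middle $2r$ strands form a bundle $Y$, and we
call the other two the \emph{outer strands}. A cup is created to the left of $Y$ and its
right leg passes over $Y$. The two legs are then twisted with the outer strands, $a$
times on the left and $-a$ times on the right. Finally $Y$ passes over the strand on
its right, and that strand is capped off. For $a=0$ this is a closed ring around $Y$.
For odd $a$, one arc joins the two outer endpoints at the bottom and another joins the
two at the top.

We orient the first $r+1$ strands upward and the last $r+1$ downward. Sliding the cup
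and the cap to the middle of $Y$ gives a diagram with $4r+2a$ crossings, each between
two strands that point the same way. In this form, the first bracket in~\eqref{Tdef} is
$G_{1,3}$ on strands $3,\dots,6$, and the second is $G_{2,1}$ on strands $2,\dots,7$.
Thus strands $1,\dots,4$ of $T$ point upward and strands $5,6,7$ point downward, and
\eqref{Tdef} has $26$ crossings, each between strands that point the same way.

The tangle $T$ has no closed components, and $\Omega$ is a pure braid. The closure of
$T\,\Omega^p$ passes through the bottom endpoints in the cyclic order $4,2,7,1,3,6,5$.
Hence $\knot_p$ is a knot.

\subsection{The \texorpdfstring{$\mathfrak{sl}_2$}{sl2} invariant}
\label{sub.inv}

We write $E_1,F_1,K_1=q^{H_1}$ for the generators of $\Usl$, with
$\Delta(E_1)=E_1\ot K_1+1\ot E_1$ and $\Delta(F_1)=F_1\ot1+K_1^{-1}\ot F_1$. The simple
module $S_A$ of highest weight $A$ has a basis $s_i=F_1^is_0$, $0\le i\le A$, with
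$E_1s_i=[i][A-i+1]s_{i-1}$. The isotypic component of type $S_k$ in a module will be
called its \emph{color $k$}. The braiding $b$ is the flip composed with
$q^{H_1\ot H_1/2}\check R_1$, where
\[
\check R_1=\sum_{k\ge0}q^{k(k-1)/2}\,\frac{\br1^{2k}}{\br k!}\,E_1^k\ot F_1^k\,.
\]
For $s_i\in S_A$ and $s_j\in S_{A'}$ this gives
\begin{align}
\label{b}
b(s_i\ot s_j)&=\sum_kq^{k(k-1)/2}\qb ik\frac{\br{A-i+k}!}{\br{A-i}!}\,
q^{(A-2i+2k)(A'-2j-2k)/2}\,s_{j+k}\ot s_{i-k}\,,\\
\label{binv}
b^{-1}(s_j\ot s_i)&=\sum_k(-1)^kq^{-k(k-1)/2}\qb ik\frac{\br{A-i+k}!}{\br{A-i}!}\,
q^{-(A-2i)(A'-2j)/2}\,s_{i-k}\ot s_{j+k}\,.
\end{align}

Let $\la X\ra$ be the Reshetikhin--Turaev invariant of a tangle $X$ colored by $S_N$,
where we identify $S_N^*$ with $S_N$. It sends $\s_i$ to $b$. Our cups and caps always
have their left leg pointing upward, and are sent to
\be
\label{cupcap}
\cup=\sum_ic_i\,s_i\ot s_{N-i},\qquad
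\cap(s_i\ot s_j)=\delta_{i+j,N}\,q^{N-2i}c_i^{-1}\,,
\ee
where $c_0=1$ and $c_{i+1}=-q^{N-2i-2}c_i$.

The Casimir element $C=\br1^2F_1E_1+qK_1+q^{-1}K_1^{-1}$ acts on color $k$ by
$q^{k+1}+q^{-k-1}$. Let $\kappa_r=C-q^{2r-1}-q^{1-2r}$, acting on $S_N^{\ot2r}$. Then
\be
\label{kappa}
\kappa_r=\br{\tfrac k2+r}\br{\tfrac k2+1-r}\quad\text{on color }k,
\ee
so the kernel of $\kappa_r$ is exactly the color $2r-2$. We put
\[
\widehat G_{r,a}=\la G_{r,a}\ra\circ(1\ot\kappa_r\ot1)\,.
\]

\subsection{The top color}
\label{sub.topcolor}

The color $(2r+2)N$ occurs once in $S_N^{\ot(2r+2)}$, so $\la G_{r,a}\ra$ acts on it by
a scalar $g_{r,a}$.

\begin{lemma}
\label{lem.top}
Let $N\ge1$. Then $g_{r,1}=\br N!\,\br{2rN}!/\br{2rN-N}!$, which is nonzero, and
\be
\label{g13}
g_{1,3}=\br N!\sum_{k=0}^N(-1)^{N-k}\qb Nk\frac{\br{2N}!}{\br{2N-k}!}\,
\frac{\br{N+k+1}!}{\br{2k+1}!}\,.
\ee
Moreover, $g_{1,3}=0$ if and only if $N=1$.
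\end{lemma}

\begin{proof}
Let $M=2rN$. By naturality we may replace the bundle $Y$ by one strand colored by
$S_M$, and we need the diagonal entry of $\la G_{r,a}\ra$ at $s_0\ot s_0\ot s_0$.

Suppose that the left leg of the cup carries $s_i$. After the right leg has passed over
$Y$, it carries $s_j$ and $Y$ carries $s_k$, where $i+j+k=N$. The outer strands enter
and leave in the state $s_0$. So the two twist regions contribute the diagonal entry
$q^{aN^2/2}x_i$ of $b^a$ at $s_0\ot s_i$, and the diagonal entry $q^{-aN^2/2}x'_j$ of
$b^{-a}$ at $s_j\ot s_0$; this defines $x_i$ and $x'_j$. By~\eqref{b}, the two crossings
with $Y$ contribute
\[
q^{k(k-1)/2}\qb{j+k}k\frac{\br{i+k}!}{\br i!}\,q^{(N-2j)(M-2k)/2}
\quad\text{and}\quad
q^{k(k-1)/2}\frac{\br M!}{\br{M-k}!}\,q^{M(N-2j-2k)/2}\,.
\]
The cup and the cap together contribute $q^{N-2i}$. Multiplying, we obtain
\be
\label{statesum}
g_{r,a}=\sum_{i+j+k=N}q^{(M-k-1)(i-j)}\,
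\frac{\br{i+k}!\,\br{j+k}!}{\br i!\,\br j!\,\br k!}\,\frac{\br M!}{\br{M-k}!}\,
x_i\,x'_j\,.
\ee

By~\eqref{b}, $b(s_0\ot s_i)$ is a multiple of $s_i\ot s_0$, and the only basis vector
whose image under $b$ involves $s_0\ot s_i$ is $s_i\ot s_0$. By~\eqref{binv}, the same
holds for $b^{-1}$ with the two factors exchanged. For $a=1$ this gives
$x_i=\delta_{i,0}$ and $x'_j=\delta_{j,0}$, and the formula for $g_{r,1}$ follows. For
$a=3$ it shows that each diagonal entry is a single product of three entries of
$b^{\pm1}$, namely
\[
x_i=q^{-3Ni+i(i-1)/2}\frac{\br N!}{\br{N-i}!}\,,\qquad
x'_j=(-1)^jq^{3Nj-j(j-1)/2}\frac{\br N!}{\br{N-j}!}\,.
\]
Substituting these and $M=2N$ in~\eqref{statesum} yields
\[
g_{1,3}=\br N!\sum_{k=0}^N\qb Nk\frac{\br{2N}!}{\br{2N-k}!}
\sum_{i+j=N-k}(-1)^j\qb{N-k}jq^{(j-i)(N+3k+3)/2}\,.
\]
The $q$-binomial theorem states that
\[
\sum_{i+j=m}(-1)^j\qb mjq^{(j-i)e}=(-1)^m\prod_{l=0}^{m-1}\br{e+\tfrac{m-1}2-l}\,.
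\]
So the inner sum equals $(-1)^{N-k}\br{N+k+1}\br{N+k}\cdots\br{2k+2}$, which
proves~\eqref{g13}.

For $N=1$ the sum in~\eqref{g13} is $-\br2+\br2=0$. For $N\ge2$, each of its terms is a
Laurent polynomial, which we evaluate at a primitive $4N$-th root of unity. There
$\br m=0$ if and only if $2N$ divides $m$. The terms with $k\ge1$ contain the factor
$\br{2N}$ and vanish. The term with $k=0$ is $(-1)^N\br2\br3\cdots\br{N+1}$, which does
not vanish because $N+1<2N$.
\end{proof}

\subsection{The operator \texorpdfstring{$\widehat T$}{T}}
\label{sub.That}

We define an endomorphism of $S_N^{\ot7}$ by
\be
\label{That}
\widehat T=\la B\ra\circ\big(1\ot\widehat G_{2,1}\big)\circ
\big(1^{\ot2}\ot\widehat G_{1,3}\ot1\big)\,.
\ee

\begin{proposition}
\label{prop.That}
If $N=0$, then $\widehat T=0$. If $N=1$, then $\widehat T^2=0$. If $N\ge2$, then
$\widehat T$ acts on the color $7N$ by a nonzero scalar $\tau$ with
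$\maxdeg_q\tau\ge0$.
\end{proposition}

\begin{proof}
If $N=0$, then $\kappa_1=0$ by~\eqref{kappa}.

If $N\ge2$, then $\la B\ra$ acts on the color $7N$ by $q^{N^2}$, so
\[
\tau=q^{N^2}\cdot g_{2,1}\br{2N+2}\br{2N-1}\cdot g_{1,3}\br{N+1}\br N\,.
\]
This is nonzero by Lemma~\ref{lem.top}. Apart from $q^{N^2}$, each factor is invariant
up to sign under $q\mapsto q^{-1}$, so $\maxdeg_q\tau\ge0$.

Now let $N=1$. The tensor product of the factors $3,\dots,6$ is the sum of the colors
$4$, $2$ and $0$. The map $\widehat G_{1,3}$ preserves each of them, and it vanishes on
the color $4$ by Lemma~\ref{lem.top}. The next map to be applied is $\kappa_2$, on the
same four factors, and it vanishes on the color $2$. So $\la G_{2,1}\ra$ is applied only
to sums of vectors $v\ot y\ot v'$ in which $y\in S_1^{\ot4}$ is invariant.

An invariant vector is a morphism from the trivial module. By naturality, we may
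therefore compute $\la G_{2,1}\ra(v\ot y\ot v')$ with the bundle deleted. What remains
is $\cup_2\,\s_1\s_3^{-1}\cap_2$. In this tangle the arc joining the bottom endpoints
lies over the arc joining the top ones, so it is isotopic to a cap followed by a cup.
Hence $\la G_{2,1}\ra(v\ot y\ot v')$ is a multiple of $\sum_ic_i\,s_i\ot y\ot s_{1-i}$.

Again by naturality, this vector is represented by a cup with legs in positions $2$ and
$7$ that passes over the four strands leaving $y$. The braid $\s_2\s_3\s_6^{-1}\s_5^{-1}$
moves the two legs over those strands to positions $4$ and $5$. The cup then lies above
everything else and contracts to a cup in these positions. The remaining crossings
$\s_1\s_2$ of $B$ involve only positions $1,2,3$. Thus, on the image of $\widehat T$,
the factors $4$ and $5$ together have color $0$. But the first map applied in
$\widehat T$ is $\kappa_1$ on the factors $4$ and $5$, and it vanishes on the color $0$.
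Therefore $\widehat T^2=0$.
\end{proof}

\section{Representation theory for \texorpdfstring{$\UH$}{UqHsl(2|1)}}
\label{sec.rep}

\subsection{Weight modules}
\label{sub.modules}

We follow the conventions of~\cite[Sec.3]{GHKKW}. The Hopf superalgebra $\UH$ has even
generators $H_i,K_i^{\pm1},E_1,F_1$ and odd generators $E_2,F_2$. Its Cartan matrix has
$a_{11}=2$, $a_{12}=a_{21}=-1$ and $a_{22}=0$. On weight modules $K_i=q^{H_i}$, and
\begin{gather*}
[H_i,E_j]=a_{ij}E_j,\qquad [H_i,F_j]=-a_{ij}F_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\qquad E_2^2=F_2^2=0,\\
E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2=0,\qquad F_1^2F_2-[2]F_1F_2F_1+F_2F_1^2=0\,.
\end{gather*}
The coproduct of $E_i,F_i$ has the form given in Section~\ref{sub.inv}, and the antipode
sends $E_i$ to $-E_iK_i^{-1}$ and $F_i$ to $-K_iF_i$. We use the following facts about
the ribbon category of finite dimensional weight modules; see~\cite[Sec.3]{GHKKW}
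and~\cite{GP,GPT,Yam}.

\begin{enumerate}
\item[(R1)]
The Kac module $V(k,\b)$ is the universal finite dimensional module generated by an
even highest weight vector $v_0$ of weight $(k,\b)$. It has the basis
\[
F_1^iv_0,\qquad F_2F_1^iv_0,\qquad F_1F_2F_1^iv_0,\qquad F_2F_1F_2F_1^iv_0
\qquad(0\le i\le k).
\]
In this basis the entries of $E_1,F_1,F_2$ lie in $\BQ(q)$, and the entries of $E_2$ are
$\BQ(q)$-linear combinations of $q^{\b}$ and $q^{-\b}$.

\item[(R2)]
The braiding $c$ is the graded flip composed with $\Upsilon\,\Theta\,\check R_1$, where
\begin{gather*}
\Upsilon=q^{-(H_1\ot H_2+H_2\ot H_1+2H_2\ot H_2)},\\
\Theta=\big(1-\br1E_2\ot F_2\big)\big(1-\br1E_{12}\ot F_{12}\big),
\end{gather*}
with $E_{12}=E_1E_2-qE_2E_1$ and $F_{12}=F_2F_1-q^{-1}F_1F_2$.

\item[(R3)]
A cup whose left leg points upward is $\sum_iv_i\ot v_i^*$, and the corresponding cap is
$v\ot f\mapsto(-1)^{\bar v\bar f}f(K_2^{-2}v)$.

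\item[(R4)]
For $\b\notin\BZ$ the module $V(k,\b)$ is simple and projective. Its twist and its
modified dimension are
\[
\theta(k,\b)=q^{-2\b(\b+k+1)},\qquad \md(k,\b)=\frac{\br{k+1}}{\br\b\br{\b+k+1}}\,.
\]
Reversing the parity preserves the twist and negates the modified dimension. A module
whose $H_2$-weights lie in $\b+\BZ$ is a direct sum of such Kac modules, up to parity.
\end{enumerate}

From now on
\[
V=V(N,\a),\qquad x=2\a+N+1,\qquad t=q^x,
\]
with $q$ and $t$ algebraically independent. We write $V_+=V$ and $V_-=V^*$. Let $\RT(X)$
be the Reshetikhin--Turaev invariant of an oriented tangle $X$ colored by $V$, multiplied
by $\theta(N,\a)^{-\mathrm{writhe}(X)}$. We use the basis (R1) of $V$, the dual basis of
$V^*$, and tensor products of these. In this section $\maxdeg$ means $\maxdeg_t$, and
$o(1)$ denotes a matrix with negative $\maxdeg$.

The matrices of $E_1,F_1,K_1$ on $V_\pm$ do not involve $t$. Since $q^\a$ is a multiple
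of $t^{1/2}$, (R1) and the formula for the antipode give
\be
\label{degEF}
\begin{aligned}
&\text{on }V:&&\maxdeg E_2\le\tfrac12,&&\maxdeg F_2\le0,\\
&\text{on }V^*:&&\maxdeg E_2\le0,&&\maxdeg F_2\le\tfrac12\,.
\end{aligned}
\ee

\subsection{Levels}
\label{sub.levels}

The element $Z=H_1+2H_2$ commutes with $E_1$ and $F_1$. Its eigenvalue is lowered by $1$
under $E_2$ and raised by $1$ under $F_2$. In a Kac module, or in a tensor product of
copies of $V_\pm$, we say that a weight vector has \emph{level} $\ell$ if its
$Z$-eigenvalue exceeds the smallest one by $\ell$. The module $V_\ve$ has levels
$\ell=0,1,2$, on which $Z=\ve x-1+\ell$. Its levels $0$ and $2$ are even, and each is
isomorphic to $S_N$ as a $\Usl$-module by a map that does not involve $t$. In this way
we identify level $0$ of a tensor product of $m$ copies of $V_\pm$ with $S_N^{\ot m}$.
It is annihilated by $E_2$ and preserved by all module endomorphisms.

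\begin{lemma}
\label{lem.EF}
The elements $\bE=E_2E_1E_2$ and $\bF=F_2F_1F_2$ commute with $E_1$, $F_1$ and $H_1$. If
$v$ is a highest weight vector of weight $(k,\b)$, then $\bE\bF v=[\b][\b+k+1]\,v$.
\end{lemma}

\begin{proof}
Multiplying the Serre relation by $E_2$ on the left and on the right gives
$[2]\bE E_1=E_2E_1^2E_2=[2]E_1\bE$. We have $[F_1,\bE]=0$ because $E_2K_1^{\pm1}E_2=0$,
and $\bE$ has $H_1$-weight $0$. The same argument applies to $\bF$. Next,
\[
E_2\bF v=[\b+1]F_1F_2v-[\b]F_2F_1v,\qquad
E_1E_2\bF v=\big([\b+1][k+1]-[\b][k]\big)F_2v\,.
\]
The last coefficient equals $[\b+k+1]$, and $E_2F_2v=[\b]v$.
\end{proof}

\subsection{Braiding}
\label{sub.braiding}

In terms of $Z$ we have
\be
\label{UpsZ}
\Upsilon=q^{H_1\ot H_1/2}\,q^{-Z\ot Z/2},\qquad
\theta(k,\b)=q^{((k+1)^2-(2\b+k+1)^2)/2}\,.
\ee
Expanding (R2) gives $\Theta=\Theta_0+\Theta_1+\Theta_2$, where
\be
\label{Theta}
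\Theta_0=1,\qquad \Theta_2=q^{-1}\br1^2\,\bE\ot\bF\,.
\ee
Each $\Theta_s$ is a $\BQ(q)$-linear combination of terms $e\ot f$. Here $e$ is a
monomial in $E_1,E_2$ containing $E_2$ exactly $s$ times, and $f$ is a monomial in
$F_1,F_2$ containing $F_2$ exactly $s$ times. So $\Theta_s$ lowers the level of the
first factor by $s$ and raises that of the second by $s$. The inverse $\Theta^{-1}$ has
an expansion into terms of the same kind.

\begin{lemma}
\label{lem.crossing}
On $V_\ve\ot V_\ve$, the matrix $\RT(\s_1^{\pm1})$ has entries in $\BK[t^{\pm1/2}]$ and
$\maxdeg\le1$. On level $0$ it equals $u\,t^{\pm\ve}\,b^{\pm1}$ for some
$u\in\BK^\times$.
\end{lemma}

\begin{proof}
Consider level $\ell$ of $V_\ve\ot V_\ve$, where $0\le\ell\le4$. By~\eqref{UpsZ}, the
operator $\theta(N,\a)^{-1}q^{-Z\ot Z/2}$ acts on each basis vector of this level by
$t^{\ve(1-\ell/2)}$ times a power of $q^{1/2}$. The $s$-th term of $\Theta^{\pm1}$
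vanishes on this level unless $s\le\min(\ell,4-\ell)$, and by~\eqref{degEF} it has
$\maxdeg\le s/2$. The other factors of the braiding do not involve $t$. The bound
follows from
\[
|1-\ell/2|+\tfrac12\min(\ell,4-\ell)=1\,.
\]
On level $0$, $\Theta$ acts as the identity and all vectors are even, which gives the
second claim.
\end{proof}

\subsection{The leading term of a ring tangle}
\label{sub.leading}

The next proposition links the invariants of $\UH$ to those of Section~\ref{sec.sl2}.

\begin{proposition}
\label{prop.ring}
For $r\ge1$ and $a\ge0$ there is $u\in\BK^\times$ such that, on level $0$,
\[
\RT(G_{r,a})=t^{2a-2r+1}\big(u\,\widehat G_{r,a}+o(1)\big)\,.
\]
\end{proposition}

\begin{proof}
We use the diagram~\eqref{Gdef}. The bundle is colored by $Y=V^{\ot r}\ot(V^*)^{\ot r}$,
and it enters only through the two braidings $c_{V^*,Y}$ and $c_{Y,V^*}$. These
crossings have total writhe $0$, so the writhe normalization affects only the twist
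regions. The resulting operator makes sense for any module $Y$ and is natural in $Y$.

Level $0$ of $Y$ is $S_N^{\ot2r}$, with $Z=-2r$. Decompose it over $\BK$ into simple
$\Usl$-modules. The top vector of a summand $S_k$ is an even highest weight vector of
weight $(k,\b)$, where $\b=-r-k/2$ is an integer. By (R1) it defines a morphism
$V(k,\b)\to Y$, which on level $0$ is the inclusion of that summand. We may therefore
assume that $Y=V(k,\b)$, provided that the constant $u$ we find is independent of $k$.
Now the matrices of the generators on $Y$ do not involve $t$.

The bundle enters and leaves on level $0$. Write the operator as a sum of three terms,
according to the level $s\in\{0,1,2\}$ of $Y$ between its two crossings. In the $s$-th
term both crossings act through $\Theta_s$. We bound the contributions to $\maxdeg$ from
bottom to top.
\begin{itemize}
\item The cup contributes $0$.
\item In $c_{V^*,Y}$, the term $\Theta_s$ contributes at most $0$ by~\eqref{degEF}. When
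$\Upsilon$ is applied, $Z\in-x+\BZ$ on $V^*$ and $Z=s-2r$ on $Y$. So $\Upsilon$
contributes $s/2-r$.
\item The twist regions contribute at most $2a$, by Lemma~\ref{lem.crossing}.
\item In $c_{Y,V^*}$, the term $\Theta_s$ contributes at most $s/2$ by~\eqref{degEF}.
When $\Upsilon$ is applied, $Z=-2r$ on $Y$. So $\Upsilon$ contributes $-r$.
\item The cap contributes $-1$, since $K_2^{-2}=K_1q^{-Z}$.
\end{itemize}
The total is at most $2a-2r+s-1$. It remains to compute the term with $s=2$.

The two legs of the cup have total level $2$. When $s=2$, the first crossing moves both
units to $Y$, so both legs reach the twist regions on level $0$. By
Lemma~\ref{lem.crossing}, these regions act by a constant multiple of
$t^{2a}\,b^a\ot b^{-a}$. All vectors that occur are even, and $\bE$, $\bF$ commute with
$\Usl$. So by~\eqref{UpsZ} and~\eqref{Theta}, the term with $s=2$ is the product of a
nonzero constant independent of $k$, the monomial $t^{1-r}\cdot t^{2a}\cdot t^{-r}$, and
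the operator $\la G_{r,a}\ra$ modified in three ways:
\begin{itemize}
\item the operator $\bE\bF$ is inserted on $Y$;
\item the cup is replaced by the vector $\omega=\sum_iv_i\ot\bE v_i^*$;
\item the cap is replaced by the functional $\omega'(v\ot f)=(\bF f)(K_2^{-2}v)$.
\end{itemize}
By Lemma~\ref{lem.EF} and~\eqref{kappa}, the first modification multiplies by
\[
[\b][\b+k+1]=-\br1^{-2}\kappa_r\,.
\]

The vector $\omega$ and the functional $\omega'$ are $\Usl$-invariant and live on level
$0$ of $V\ot V^*$. Hence $\omega=\lambda\,\cup$ and $\omega'=\lambda'\,\cap$ for some
scalars, and $\lambda\lambda'[N+1]=\omega'(\omega)$. Levels $0$ and $2$ of $V^*$ are
simple $\Usl$-modules, so $\bF\bE$ acts on level $2$ by the same scalar as $\bE\bF$ does
on level $0$. The highest weight of $V^*$ is $(N,-\a-N-1)$, so this scalar is
$[\a][\a+N+1]$ by Lemma~\ref{lem.EF}. The trace of $K_2^{-2}$ on level $0$ of $V$ is
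$q^{1-x}[N+1]$. Therefore
\[
\lambda\lambda'=q\,t^{-1}[\a][\a+N+1]=q\br1^{-2}+o(1)\,,
\]
where we used $\br\a\br{\a+N+1}=t+t^{-1}-q^{N+1}-q^{-N-1}$. This proves the proposition.
\end{proof}

\begin{remark}
\label{rem.hopf}
For $a=0$ the ring is closed, and its exact value on $V(k,\b)$ is given by the formula
for the open Hopf link in~\cite[Sec.3.8]{GHKKW}. That value is
\[
t^{1-2r}\,\br\b\br{\b+k+1}\,\frac{\br{(k+1)(N+1)}}{\br{k+1}}\,,
\]
in agreement with Proposition~\ref{prop.ring}.
\end{remark}

\section{Links--Gould invariants}
\label{sec.LG}

\subsection{Proof of Theorem~\ref{thm.top}}
\label{sub.prooftop}

The operators $\RT(T)$ and $\RT(\Omega)$ are endomorphisms of
$W=V^{\ot4}\ot(V^*)^{\ot3}$. By the partial trace property of the modified trace $\mt$,
\[
\LG^{(n)}_{\knot_p}=\frac{\mt_W\big(\RT(\Omega)^p\,\RT(T)\big)}{\md(N,\a)}\,.
\]
The $H_2$-weights of $W$ lie in $\a+\BZ$, so $W$ is a direct sum of simple Kac modules by
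(R4). Let $\calH_{j,k}\subset W$ be the space of highest weight vectors of level $j$ and
$H_1$-weight $k$. Since $Z=x-7$ on level $0$, these vectors have parity $j$ and weight
$(k,\b)$, where
\[
2\b+k+1=x-6+j\,.
\]
Moreover, $\calH_{0,k}$ is spanned by the space $\calH_k\subset S_N^{\ot7}$.

The braid $\Omega$ has writhe $(4-3)^2-7=-6$. Before normalization it acts as the twist
of $W$ times $\theta(N,\a)^{-7}$. So by~\eqref{UpsZ}, $\RT(\Omega)$ acts on
$\calH_{j,k}$ by
\[
\mu_{j,k}=\frac{\theta(k,\b)}{\theta(N,\a)}=
t^{6-j}\,q^{((k+1)^2-(N+1)^2-(6-j)^2)/2}\,.
\]
We obtain
\be
\label{twistsum}
\LG^{(n)}_{\knot_p}=\sum_{j,k}(-1)^j\,\frac{\md(k,\b)}{\md(N,\a)}\;\mu_{j,k}^p\;
\tr\big(\RT(T)\,|\,\calH_{j,k}\big),
\ee
where
\[
\frac{\md(k,\b)}{\md(N,\a)}=q^{6-j}\frac{[k+1]}{[N+1]}+o(1)\,.
\]

The diagram~\eqref{Tdef} has $26$ crossings, each between strands that point the same
way, and two caps, each of $\maxdeg_t$ equal to $-1$. By Lemma~\ref{lem.crossing},
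$\maxdeg_t\RT(T)\le24$. By Lemma~\ref{lem.trace}, every term of~\eqref{twistsum} with
$j\ge1$ then has
\[
\maxdeg_t\le5p+24<6p+10\qquad\text{for }p\ge15\,.
\]

On level $0$, Proposition~\ref{prop.ring} shows that $G_{1,3}$ and $G_{2,1}$ contribute
the powers $t^5$ and $t^{-1}$. The braid $B$ has four crossings $\s_i$ of upward strands
and two crossings $\s_i^{-1}$ of downward strands, so it contributes $t^6$ by
Lemma~\ref{lem.crossing}. Hence
\[
\RT(T)=t^{10}\big(u'\,\widehat T+o(1)\big)\quad\text{on level }0,
\]
for some $u'\in\BK^\times$. Substituting this in the terms of~\eqref{twistsum} with
$j=0$ gives~\eqref{top}. \qed

\subsection{Proof of Theorem~\ref{thm.main}}
\label{sub.proofmain}

By the symmetry in~\eqref{known}, $\deg_t\LG^{(n)}$ is twice the highest exponent of
$t$. So for $p\ge15$, Theorem~\ref{thm.top} shows that $\deg_t\LG^{(n)}_{\knot_p}$
equals $12p+20$ if $Q_p\ne0$, and is smaller if $Q_p=0$.

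For $n=1,2$, the operator $\widehat T$ is nilpotent by Proposition~\ref{prop.That}. All
its traces vanish, so $Q_p=0$.

For $n\ge3$, the term of $Q_p$ with $k=7N$ is $[7N+1]\,q^{p(7N+1)^2/2}\,\tau$, where
$\tau\ne0$ by Proposition~\ref{prop.That}. The other terms have $k<7N$, and the traces do
not depend on $p$. For large $p$ the term with $k=7N$ therefore has strictly larger
$\maxdeg_q$ than all the others, and $Q_p\ne0$.

For $n=3$ we make this effective by bounding $\maxdeg_q\widehat T$. By~\eqref{b}
and~\eqref{binv}, we have $\maxdeg_qb^{\pm1}\le6$ on $S_2\ot S_2$. By~\eqref{cupcap}, a
cup has $\maxdeg_q\le0$ and a cap has $\maxdeg_q\le2$. On a tensor product of at most
four copies of $S_2$, the matrices of $E_1$, $F_1$ and $K_1^{\pm1}$ have $\maxdeg_q$ at
most $7$, $6$ and $8$, so $\kappa_1$ and $\kappa_2$ have $\maxdeg_q\le15$. Thus
\[
\maxdeg_q\widehat T\le26\cdot6+2\cdot2+2\cdot15=190\,.
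\]
By Lemma~\ref{lem.trace}, the terms of $Q_p$ with $k\le12$ have
$\maxdeg_q\le202+169p/2$. The only other term has $k=14$, and its $\maxdeg_q$ is at
least $14+225p/2$ because $\maxdeg_q\tau\ge0$. The second number exceeds the first as
soon as $p\ge7$. Hence $Q_p\ne0$ for all $p\ge15$.

The last inequality in~\eqref{main} is the genus bound~\eqref{known} for $n=3$. \qed

\subsection{Proof of Corollary~\ref{cor.V2}}
\label{sub.proofcor}

We have $V_2=\LG^{(2)}$ by~\cite[Thm.1.5]{GHKKW}, in the same variable $t$. So
\eqref{main} gives $\deg_tV_{2,\knot_p}<4\,\genus(\knot_p)$ for all $p\ge15$. These
knots are pairwise distinct, since their $\LG^{(3)}$-polynomials have distinct degrees.

A long knot acts on the simple module $V$ by a scalar. Hence $\LG^{(n)}$ is
multiplicative under connected sum, and $\deg_t\LG^{(n)}$ is additive. For the connected
sum of $m$ copies of $\knot_{15}$, the difference $\deg_t\LG^{(3)}-\deg_t\LG^{(2)}$ is
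therefore $m$ times a positive constant. By~\eqref{known}, the difference
$4\,\genus-\deg_tV_2$ is at least as large. \qed

\begin{thebibliography}{GHKKW}

\bibitem[ALV]{ALV}
C.~Anghel, D.~L\'opez Neumann and R.~van der Veen,
\emph{The top coefficient of the Links--Gould invariant is Murasugi-sum multiplicative},
Preprint 2026, arXiv:2610.09354.

\bibitem[BM]{BM}
K.~Baker and K.~Motegi,
\emph{Seifert vs.\ slice genera of knots in twist families and a braid axis conjecture},
Proc. Lond. Math. Soc. \textbf{119} (2019), 1493--1530.

\bibitem[Big]{Big}
S.~Bigelow,
\emph{The Burau representation is not faithful for $n=5$},
Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem[GHKKW]{GHKKW}
S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M.~Kohli and E.~Wagner,
\emph{On the colored Links--Gould polynomial},
Preprint 2025, arXiv:2509.10911.

\bibitem[GK]{GK}
S.~Garoufalidis and R.~Kashaev,
\emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms},
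arXiv:2311.11528.

\bibitem[GL]{GL}
S.~Garoufalidis and S.~Y.~Li,
\emph{Patterns of the $V_2$-polynomial of knots},
arXiv:2409.03557, version of March 2026.

\bibitem[GLN]{GLN}
S.~Garoufalidis and D.~L\'opez Neumann,
\emph{Genus bounds for knot polynomials of Lie superalgebras},
Preprint 2026, arXiv:2607.11735.

\bibitem[GP]{GP}
N.~Geer and B.~Patureau-Mirand,
\emph{Multivariable link invariants arising from $\mathfrak{sl}(2|1)$ and the Alexander
polynomial},
J. Pure Appl. Algebra \textbf{210} (2007), 283--298.

\bibitem[GPT]{GPT}
N.~Geer, B.~Patureau-Mirand and V.~Turaev,
\emph{Modified quantum dimensions and re-normalized link invariants},
Compos. Math. \textbf{145} (2009), 196--212.

\bibitem[KT]{KT}
B.-M.~Kohli and G.~Tahar,
\emph{A lower bound for the genus of a knot using the Links--Gould invariant},
Quantum Topol. (2026).

\bibitem[LG]{LG}
J.~Links and M.~Gould,
\emph{Two variable link polynomials from quantum supergroups},
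Lett. Math. Phys. \textbf{26} (1992), 187--198.

\bibitem[Liu]{Liu}
J.~Liu,
\emph{The $V_n$ invariants as colored Links--Gould invariants: a root--center approach},
Preprint 2026, arXiv:2608.28720.

\bibitem[Ren]{Ren}
Q.~Ren,
\emph{A counterexample to the wrapping number conjecture},
Preprint 2026, arXiv:2609.11084.

\bibitem[Yam]{Yam}
H.~Yamane,
\emph{Quantized enveloping algebras associated with simple Lie superalgebras and their
universal $R$-matrices},
Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

\end{thebibliography}

\end{document}
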